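\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tht}{\widetilde{\theta}}
\newcommand{\oR}{\overline{R}}
\newcommand{\ou}{\overline{u}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf Parameterized combinatorial Ricci flows on polyhedral surfaces without convexity or existence assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu and Zheng proved that the extended combinatorial $\alpha$-Ricci flow for discrete conformal structures converges under three hypotheses: a structure condition on each face, a sign condition on $\alpha$, and the existence of a nondegenerate solution. We remove all three, in the Euclidean and the hyperbolic background geometry. For every real $\alpha$, all solutions converge if certain explicit inequalities of Thurston type hold strictly, and only if they hold weakly. For the normalized Euclidean flow with $\chi(M)\neq0$ we also settle the case of equality when $0<|\alpha|<1/2$, and we show that the constant $1/2$ is optimal. Under the structure and sign conditions, the flow converges if and only if a possibly degenerate solution exists. The convergence is then always exponential, even to a degenerate or nonisolated limit.
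\end{abstract}

\textbf{Keywords}: Combinatorial Ricci flow; Discrete conformal structure; Combinatorial $\alpha$-curvature; \L ojasiewicz inequality

\section{Introduction}

A discrete conformal structure describes polyhedral metrics on a triangulated surface by one parameter at each vertex. The general notion is due to Glickenstein \cite{Gl}, Glickenstein-Thomas \cite{GT} and Zhang-Guo-Zeng-Luo-Yau-Gu \cite{ZG}. It covers the various circle packings, the vertex scalings, and mixtures of the two. Xu-Zheng \cite{XZ} studied the combinatorial $\alpha$-Ricci flow for these structures. They proved convergence when the Ricci energy is convex and a nondegenerate limit is known to exist. In this paper we study when the flow converges with neither assumption.

Let $M$ be a connected closed surface with a simplicial triangulation $\mathcal T=(V,E,F)$. Write $N=|V|$ and $\chi=\chi(M)$. For $x\in\R^V$ and $A\subseteq V$, put $x(A)=\sum_{i\in A}x_i$. Let $\one_A$ be the indicator function of $A$, and let $\one=\one_V$. Throughout, a \emph{weighted triangulated surface} $(M,\mathcal T,\varepsilon,\eta)$ carries weights $\varepsilon:V\to\{0,1\}$ and $\eta:E\to\R$ with
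\begin{equation}\label{S1}
\varepsilon_i\varepsilon_j+\eta_{ij}>0\quad\text{for all }\{ij\}\in E.
\end{equation}
This guarantees that the following lengths are defined and positive.

\begin{definition}[\cite{GT,XZ,ZG}]
A function $f:V\to\R$ assigns lengths to the edges by
\begin{align*}
l_{ij}^2&=\varepsilon_ie^{2f_i}+\varepsilon_je^{2f_j}+2\eta_{ij}e^{f_i+f_j}&&\text{(Euclidean)},\\
\cosh l_{ij}&=\sqrt{(1+\varepsilon_ie^{2f_i})(1+\varepsilon_je^{2f_j})}+\eta_{ij}e^{f_i+f_j}&&\text{(hyperbolic)}.
\end{align*}
If the geometry is hyperbolic and $\varepsilon_i=1$, write $e^{f_i}=\sinh r_i$ and set $u_i=\ln\tanh(r_i/2)<0$. In all other cases set $u_i=f_i$. The vectors $u$ form an open convex set $\cD\subseteq\R^V$ and are called \emph{generalized discrete conformal structures}.
\end{definition}

If a face $\{ijk\}$ satisfies the strict triangle inequalities, let $\tht_i,\tht_j,\tht_k$ be its inner angles. If $l_{jk}\ge l_{ij}+l_{ik}$, the face is \emph{degenerate} with \emph{flat vertex} $i$, and following \cite{BPS,Luo} we set $(\tht_i,\tht_j,\tht_k)=(\pi,0,0)$. For $\alpha\in\R$, the extended curvature and the extended $\alpha$-curvature are
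\[
\tK_i=2\pi-\sum_{\{ijk\}\in F}\tht_i,\qquad \widetilde R_{\alpha,i}=e^{-\alpha u_i}\tK_i .
\]

\begin{definition}[\cite{XZ}]
The extended \emph{normalized} combinatorial $\alpha$-Ricci flow, in the Euclidean background geometry, is
\begin{equation}\label{NF}
\frac{du_i}{dt}=\frac{2\pi\chi}{\sum_je^{\alpha u_j}}-\widetilde R_{\alpha,i}.
\end{equation}
The extended \emph{modified} flow with target $\oR:V\to\R$, in either geometry, is
\begin{equation}\label{MF}
\frac{du_i}{dt}=\oR_i-\widetilde R_{\alpha,i}.
\end{equation}
\end{definition}

The right-hand sides are continuous, so every initial value has a solution. All solutions are taken on a maximal interval $[0,T)$, and we never use their uniqueness. A solution \emph{converges} if $T=\infty$ and $u(t)$ tends to a point of $\cD$. The limit is then a stationary point, so its extended $\alpha$-curvature is constant for (\ref{NF}) and equals $\oR$ for (\ref{MF}). A flow is \emph{globally convergent} if all its solutions converge.

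The main theorem of Xu-Zheng (\cite{XZ}, Theorem 1.5) gives global exponential convergence under the following hypotheses. The first is the structure condition
\begin{equation}\label{S2}
\gamma_i:=\varepsilon_i\eta_{jk}+\eta_{ij}\eta_{ik}\ge0\quad\text{at every vertex $i$ of every face }\{ijk\}.
\end{equation}
The second is the sign condition $\alpha\chi\le0$ for (\ref{NF}), or $\alpha\oR\le0$ for (\ref{MF}), with further bounds on $\oR$ in the hyperbolic case. The third is the existence of a stationary point with no degenerate face.

We replace these hypotheses by finitely many inequalities. Set $\Phi_{ij}=\arccos\eta_{ij}$ if $\varepsilon_i=\varepsilon_j=1$ and $\eta_{ij}<1$, and $\Phi_{ij}=0$ otherwise. For $A\subseteq V$, let $F(A)$ be the set of faces meeting $A$, and define
\[
b(A)=2\pi|A|-\pi|F(A)|+\sum_{\{ijk\}\in F:\ i\in A,\ j,k\notin A}\Phi_{jk}.
\]
For circle patterns this is the quantity in Thurston's inequalities \cite{CL,Th}. Note that $b(\emptyset)=0$ and $b(V)=2\pi\chi$.

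\begin{theorem}\label{main1}
Let $(M,\mathcal T,\varepsilon,\eta)$ be any weighted triangulated surface, and let $\alpha\in\R$ and $\oR:V\to\R$ be arbitrary.
\begin{description}
\item[(a)] Every solution of (\ref{NF}) or (\ref{MF}) either eventually stays outside each compact subset of $\cD$, or converges at rate $O(t^{-c})$ for some $c>0$.

\item[(b)] Let $\tau(A)$ be $0$ if $\alpha>0$, $2\pi\chi|A|/N$ if $\alpha=0$, and $2\pi\chi$ if $\alpha<0$. The normalized flow (\ref{NF}) is globally convergent if
\begin{equation}\label{strict}
b(A)<\tau(A)\quad\text{for all }\emptyset\ne A\subsetneq V,
\end{equation}
and only if
\begin{equation}\label{weak}
b(A)\le\tau(A)\quad\text{for all }\emptyset\ne A\subsetneq V.
\end{equation}
If $|\alpha|<1/2$, global convergence is equivalent to (\ref{strict}) when $\alpha\chi<0$, and to (\ref{weak}) when $\alpha\chi>0$.

\item[(c)] The hyperbolic modified flow (\ref{MF}) is globally convergent if the following inequalities hold for all $i\in V$ and all nonempty $A\subseteq V$.
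\begin{description}
\item[Case $\alpha>0$:] $b(A)<0$; $\oR_i<2\pi$ if $\varepsilon_i=1$; $\oR_i\le0$ if $\varepsilon_i=0$.
\item[Case $\alpha=0$:] $b(A)<\oR(A)$; $\oR_i<2\pi$.
\item[Case $\alpha<0$:] $\oR_i\ge0$; $b(A)<0$ if $\oR(A)=0$; $\oR_i<2\pi$ if $\varepsilon_i=1$.
\end{description}
Conversely, in each case global convergence implies the same inequalities with $<$ replaced by $\le$.
\end{description}
\end{theorem}

The Euclidean modified flow is treated in Theorem \ref{modified}.

\begin{remark}
For circle patterns with $\Phi\le\pi/2$, criteria of this kind are due to Chow-Luo \cite{CL} for $\alpha=0$ and to Ge-Xu \cite{GX1,GX2} for $\alpha\chi\le0$. For $\alpha=0$, Ge-Hua-Zhou \cite{GHZ} allowed obtuse angles under (\ref{S2}), and Takatsu \cite{Ta} studied the degeneration of the Chow-Luo flow in the case of equality. Ge-Jiang \cite{GJ2,GJ3} found the inequalities as obstructions for inversive distance circle packings. The convergence theorems for extended flows in \cite{GJ0,GJ2,GJ3,X2,XZ} use convexity and assume that a solution exists. Without (\ref{S2}), Zhou \cite{Zh} constructed circle patterns with obtuse angles by degree theory.
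\end{remark}

When the energy is convex, we obtain an exact criterion and an exponential rate.

\begin{theorem}\label{main2}
Let $(M,\mathcal T,\varepsilon,\eta)$ be a weighted triangulated surface satisfying (\ref{S2}). Consider the flow (\ref{NF}) with $\alpha\chi\le0$, or the flow (\ref{MF}) with $\alpha\oR\le0$ in either geometry. The following are equivalent.
\begin{description}
\item[(i)] The flow has a stationary point in $\cD$, possibly with degenerate faces.
\item[(ii)] Some solution converges.
\item[(iii)] Every solution converges exponentially fast.
\end{description}
For (\ref{NF}) with $\alpha\ne0$, they are also equivalent to (\ref{strict}).
\end{theorem}

\begin{remark}
The exponential rate in \cite{XZ} comes from linearizing the flow at its limit. At a degenerate limit the vector field need not be Lipschitz, and the stationary points need not be isolated modulo scaling. We use a maximum principle on a directed graph built from the faces instead. By the rigidity theorems of \cite{XZ} (Theorems 2.4 and 2.7), the limit in (iii) is nondegenerate whenever a nondegenerate stationary point exists.
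\end{remark}

\begin{corollary}\label{cor}
Assume that $\eta_{ij}\ge\varepsilon_i\varepsilon_j$ on all edges, as is the case for vertex scalings and for packings of tangent or disjoint circles.
\begin{description}
\item[(a)] If $\alpha\ne0$ and $\alpha\chi\le0$, every solution of (\ref{NF}) converges exponentially fast.
\item[(b)] If $\alpha>0$, $\chi<0$ and $\varepsilon\equiv1$, the hyperbolic flow (\ref{MF}) is globally convergent for every $\oR:V\to(-\infty,2\pi)$, whatever its signs.
\end{description}
\end{corollary}

One would like to close the gap between (\ref{strict}) and (\ref{weak}) for all $\alpha$. The next result shows that no condition on $\alpha$, $\mathcal T$ and $b$ alone can do so, and that the range $|\alpha|<1/2$ in Theorem \ref{main1} (b) cannot be enlarged to include $\alpha=1/2$. In both parts $\Phi\equiv0$.

\begin{theorem}\label{main3}
Let $M$ be the projective plane.
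\begin{description}
\item[(a)] For tangential circle packings ($\varepsilon\equiv1$, $\eta\equiv1$) on any triangulation, (\ref{NF}) is globally convergent if and only if $\alpha\le1$.
\item[(b)] On the six-vertex triangulation with $\varepsilon\equiv0$, there is a weight $\eta$ for which (\ref{NF}) is globally convergent if and only if $\alpha<1/2$.
\end{description}
\end{theorem}

Section \ref{sec2} constructs the Ricci energy without (\ref{S2}) and determines it up to a bounded error. Section \ref{sec3} proves Theorems \ref{main1} and \ref{main3}. Section \ref{sec4} proves Theorem \ref{main2} and Corollary \ref{cor}. Section \ref{sec5} describes the cases left open. The letters $C$ and $c$ denote positive constants that may change from line to line.

\section{Extended combinatorial curvatures and the Ricci energy}\label{sec2}

\subsection{Extended inner angles}

Put $\nu=0$ and $s_{ij}=l_{ij}$ in the Euclidean case, and $\nu=1$ and $s_{ij}=\sinh l_{ij}$ in the hyperbolic case. Set
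\[
S_i=e^{f_i},\qquad C_i=\sqrt{1+\nu\varepsilon_iS_i^2},\qquad \kappa_i=C_i/S_i .
\]
Then $\kappa_i=\cosh u_i$ if $\nu=\varepsilon_i=1$, and $\kappa_i=e^{-u_i}$ otherwise. In all cases
\begin{equation}\label{kappa}
\tfrac12e^{-u_i}\le\kappa_i\le e^{-u_i},\qquad \frac{d\kappa_i}{du_i}=-\frac1{S_i},\qquad \kappa_i^2-\nu\varepsilon_i=\frac1{S_i^2}.
\end{equation}
For a face $\{ijk\}$, let $X_i$ be the expression for $\cos\theta_i$ in the cosine law, namely
\[
X_i=\frac{l_{ij}^2+l_{ik}^2-l_{jk}^2}{2s_{ij}s_{ik}}\quad\text{or}\quad X_i=\frac{\cosh l_{ij}\cosh l_{ik}-\cosh l_{jk}}{s_{ij}s_{ik}}.
\]
Then $\tht_i=\arccos X_i$ on all of $\cD$, where $\arccos$ is extended by constants to a $\frac12$-H\"older function on $\R$. Substituting the lengths, with $\cosh l_{ij}=S_iS_j(\kappa_i\kappa_j+\eta_{ij})$ in the hyperbolic case, gives
\[
s_{ij}=S_iS_j\sqrt{D_{ij}},\qquad X_i=P_i/\sqrt{D_{ij}D_{ik}},
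\]
where
\begin{align*}
D_{ij}&=\varepsilon_j\kappa_i^2+\varepsilon_i\kappa_j^2+2\eta_{ij}\kappa_i\kappa_j+\nu(\eta_{ij}^2-\varepsilon_i\varepsilon_j),\\
P_i&=\varepsilon_i\kappa_j\kappa_k+\eta_{ik}\kappa_i\kappa_j+\eta_{ij}\kappa_i\kappa_k-\eta_{jk}\kappa_i^2+\nu\gamma_i .
\end{align*}
Following Xu \cite{X1}, set $h_k=(\varepsilon_i\varepsilon_j-\eta_{ij}^2)\kappa_k+\gamma_j\kappa_i+\gamma_i\kappa_j$. Expanding both sides shows that
\[
(\varepsilon_i\kappa_k+\eta_{ik}\kappa_i)D_{ij}-(\varepsilon_i\kappa_j+\eta_{ij}\kappa_i)P_i=(\kappa_i^2-\nu\varepsilon_i)h_k .
\]
The left-hand side is $D_{ij}^{3/2}D_{ik}^{1/2}\,\partial X_i/\partial\kappa_j$. By (\ref{kappa}),
\begin{equation}\label{dX}
\frac{\partial X_i}{\partial u_j}=-\frac{S_kh_k}{D_{ij}s_{ij}s_{ik}}.
\end{equation}

We use the following standard facts about the o-minimal structures $\R_{\rm an}$ and $\R_{\rm an,exp}$. See \cite{DM}, Section 4, for (O1)--(O3), and \cite{Co}, Chapter 4, for (O4).
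\begin{description}
\item[(O1)] A definable set is a finite union of connected $C^1$ submanifolds, and its boundary has measure zero.
\item[(O2)] In a definable family of continuous functions on an interval, each function is piecewise $C^1$ and monotone, with a uniformly bounded number of pieces.
\item[(O3)] A continuous $\R_{\rm an}$-definable map on a compact set is H\"older continuous.
\item[(O4)] If $\varphi$ is a continuous definable function on a compact set $B$, there is a definable homeomorphism $h$ from a finite simplicial complex onto $B$ such that $\varphi\circ h$ is affine on each simplex.
\end{description}
The functions $\tht_i$ are definable in $\R_{\rm an,exp}$. Since $X_i$ is analytic, their restrictions to closed balls and boxes in $\cD$ are definable in $\R_{\rm an}$.

\begin{lemma}\label{closed}
For each face $\sigma=\{ijk\}$ there is a $C^1$ function $\cE_\sigma(u_i,u_j,u_k)$ with gradient $\tht^\sigma=(\tht_i,\tht_j,\tht_k)$.
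\end{lemma}
\begin{proof}
Where $\sigma$ is nondegenerate, (\ref{dX}) gives
\[
\frac{\partial\theta_i}{\partial u_j}=\frac{S_kh_k}{D_{ij}s_{ij}s_{ik}\sin\theta_i}.
\]
By the sine law this is symmetric in $i$ and $j$, as is known from \cite{Gl,GT,ZG}. In the interior of the degenerate set the angles are locally constant. By (O1), the Jacobian of $\tht^\sigma$ is therefore symmetric almost everywhere.

By (O2), in a compact box the angles are absolutely continuous with uniformly bounded variation on the lines parallel to the axes. So they belong to $W^{1,1}_{\rm loc}$, and their weak derivatives are the classical ones. The continuous form $\tht_idu_i+\tht_jdu_j+\tht_kdu_k$ is thus closed in the sense of distributions. Its domain is convex, so it has a $C^1$ primitive.
\end{proof}

Define the Ricci energies
\[
\cE(u)=2\pi\sum_iu_i-\sum_{\sigma\in F}\cE_\sigma,\qquad \cF(u)=\cE(u)-\sum_i\int_0^{u_i}\oR_ie^{\alpha t}\,dt .
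\]
Then $\nabla\cE=\tK$, and (\ref{MF}) becomes
\begin{equation}\label{grad}
u_i'=-e^{-\alpha u_i}\,\partial_i\cF .
\end{equation}
In particular $\cF$ is nonincreasing along solutions. In the Euclidean case $\tK(V)=2\pi\chi$, so $\sum_ie^{\alpha u_i}$ is constant along (\ref{NF}). Hence \emph{every solution of (\ref{NF}) solves (\ref{MF}) for the constant target $\oR=2\pi\chi/\sum_ie^{\alpha u_i(0)}$.}

\subsection{Asymptotic behavior of the curvature and the energy}

Let $A\subseteq V$ be nonempty, and proper in the Euclidean case. Define the gap
\[
d_A(u)=\min_{j\notin A}u_j-\max_{i\in A}u_i,
\]
where in the hyperbolic case the number $0$ is included in the minimum. The next lemma is a uniform, quantitative version of a limit formula that goes back to Thurston \cite{Th}; see also \cite{CL,GJ2}.

\begin{lemma}\label{gap}
$|\tK(A)-b(A)|\le Ce^{-d_A(u)/2}$ for all $u\in\cD$.
\end{lemma}
\begin{proof}
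Since $\tK$ is bounded, we may assume that $\xi=e^{-d_A(u)}$ is small. By (\ref{kappa}), we have $\nu\le2\xi\kappa_s$ and $\kappa_t\le2\xi\kappa_s$ for $s\in A$ and $t\notin A$. Consider a face $\{ijk\}$ meeting $A$.

Suppose $i\in A$ and $j,k\notin A$. Then
\[
P_i/\kappa_i^2=-\eta_{jk}+O(\xi),\quad D_{ij}/\kappa_i^2=\varepsilon_j+O(\xi),\quad D_{ik}/\kappa_i^2=\varepsilon_k+O(\xi).
\]
If $\varepsilon_j\varepsilon_k=1$, then $X_i=-\eta_{jk}+O(\xi)$. Otherwise $\eta_{jk}>0$ and $X_i\le-1$. In both cases $\tht_i=\pi-\Phi_{jk}+O(\sqrt\xi)$.

Suppose $j,k\in A$. In the hyperbolic case $S_j,S_k=O(\xi)$, so $l_{jk}=O(\xi)$, and the area of a hyperbolic triangle is at most the length of any side. Hence the angle sum is $\pi+O(\xi)$ in both geometries. It remains to show that $\tht_i=O(\sqrt\xi)$ if $i\notin A$.

If $\varepsilon_i=1$, then $P_i$, $D_{ij}$, $D_{ik}$ equal $\kappa_j\kappa_k$, $\kappa_j^2$, $\kappa_k^2$ up to factors $1+O(\xi)$, so $X_i=1+O(\xi)$. If $\varepsilon_i=0$, then $\eta_{ij},\eta_{ik}>0$. With $x=2\kappa_i\kappa_j/\eta_{ij}+\nu$ and $y=2\kappa_i\kappa_k/\eta_{ik}+\nu$, we have
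\begin{equation}\label{xy}
D_{ij}=\eta_{ij}^2x+\varepsilon_j\kappa_i^2,\quad D_{ik}=\eta_{ik}^2y+\varepsilon_k\kappa_i^2,\quad P_i=\eta_{ij}\eta_{ik}\frac{x+y}2-\eta_{jk}\kappa_i^2 .
\end{equation}
Since $\kappa_i^2\le C\xi\min(x,y)$ and $x+y\ge2\sqrt{xy}$, we get $X_i\ge1-C\xi$. Summing over the faces proves the lemma.
\end{proof}

\begin{lemma}\label{top}
In the hyperbolic case, $\tht_i\to0$ as $f_i\to+\infty$, uniformly in the other variables.
\end{lemma}
\begin{proof}
If $\varepsilon_i=0$, use (\ref{xy}) with $\kappa_i\to0$ and $x,y\ge1$. If $\varepsilon_i=1$, then (\ref{S1}) gives
\begin{equation}\label{cosh}
\cosh l_{ij}\ge cS_i(1+S_j),\qquad \cosh l_{jk}\le C(1+S_j)(1+S_k),
\end{equation}
and likewise $\cosh l_{ik}\ge cS_i(1+S_k)$. Hence $X_i\ge1-CS_i^{-2}$ for large $S_i$.
\end{proof}

For $u\in\cD$, write $A_t=\{i:u_i<t\}$ and $B_t=\{i:u_i>t\}$. Put $a(B)=2\pi\chi-b(V\setminus B)$.

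\begin{lemma}\label{energy}
In the Euclidean case, uniformly on $\cD$,
\begin{equation}\label{asym}
\cF(u)=\int_{-\infty}^0\big(\oR(A_t)e^{\alpha t}-b(A_t)\big)dt+\int_0^\infty\big(a(B_t)-\oR(B_t)e^{\alpha t}\big)dt+O(1).
\end{equation}
In the hyperbolic case, for each $U\in\cD$, the same formula without the second integral holds uniformly on $\{u\le U\}$. Taking $\oR=0$ gives a formula for $\cE$.
\end{lemma}
\begin{proof}
The terms containing $\oR$ come from Fubini's theorem, so it suffices to treat $\cE$. Let $v_i(t)=\max(u_i,t)$ for $t\le m$, where $m=\max_iu_i$ in the Euclidean case and $m=-1$ in the hyperbolic case. For almost all $t$, the derivative of $\cE(v(t))$ is $\tK(A_t)$ evaluated at $v(t)$.

If $A_t\neq\emptyset$, the gap $d_{A_t}(v(t))$ is nonnegative and is the distance from $t$ to one of the numbers $0,u_1,\dots,u_N$. The errors in Lemma \ref{gap} therefore have integral at most $2C(N+1)$, and
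\[
\cE(u)=\cE(v(m))-\int_{-\infty}^mb(A_t)\,dt+O(1).
\]
In the hyperbolic case $v(m)$ lies in a compact subset of $\cD$ depending only on $U$, and we are done. In the Euclidean case $\cE(v(m))=\cE(0)+2\pi\chi m$. Formula (\ref{asym}) follows, because $b(V)=2\pi\chi$ and $a(B_t)=2\pi\chi-b(A_t)$ for almost all $t$.
\end{proof}

We also need the sign of the combinatorial part $b_0(A)=2\pi|A|-\pi|F(A)|$ of $b(A)$.

\begin{lemma}\label{count}
Let $\emptyset\ne A\subsetneq V$ and $k=N-|A|$. Then $b_0(A)=2\pi(\chi-k)$ if $k\le2$, and $b_0(A)<0$ if $k\ge3$. In particular $b_0(A)<\max(0,2\pi\chi)$.
\end{lemma}
\begin{proof}
Let the subcomplex spanned by $V\setminus A$ have $e$ edges and $n$ faces. Since $|F|=2N-2\chi$, we have $b_0(A)=\pi(2\chi-2k+n)$. This proves the claims when $n=0$. If $n>0$, then $k\ge3$. Some edge of the subcomplex lies in only one of its faces, so $3n<2e$. Euler's bound for simple graphs in $M$ gives $e\le3(k-\chi)$. Hence $n<2(k-\chi)$.
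\end{proof}

\section{Deformation of discrete conformal structures without convexity}\label{sec3}

\subsection{Convergence of solutions with an accumulation point}

We follow the method of \L ojasiewicz \cite{Lo} and Kurdyka \cite{Ku}. Here it is $\nabla\cF$, rather than $\cF$, that is known to be subanalytic, so we include a proof of the gradient inequality.

\begin{lemma}\label{loj}
For each $\ou\in\cD$ there is $\beta\in(0,1]$ such that, near $\ou$,
\begin{equation}\label{L}
|\cF(u)-\cF(\ou)|\le C|\nabla\cF(u)|^{1+\beta}.
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $\nabla\cF(\ou)=0$. Apply (O4) in $\R_{\rm an}$ to $\varphi=|\nabla\cF|$ on a closed ball around $\ou$. By (O3), $h$ is H\"older with some exponent $\beta\in(0,1]$. By (O2), the image under $h$ of a segment $[y,y']$ in a simplex has length at most $C$ times its diameter, hence at most $C|y-y'|^\beta$.

For $u$ near $\ou$, the point $y=h^{-1}(u)$ lies in a closed simplex containing $h^{-1}(\ou)$. The zero set of $\varphi\circ h$ in this simplex is a face $\Delta$. Any two points of $h(\Delta)$ are joined by a rectifiable curve of critical points, so $\cF=\cF(\ou)$ on $h(\Delta)$.

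Since $\varphi\circ h$ is affine and is positive at the vertices outside $\Delta$, there is $y'\in\Delta$ with $|y-y'|\le C\varphi(u)$. The curve $h([y',y])$ has length at most $C\varphi(u)^\beta$, and $|\nabla\cF|\le\varphi(u)$ on it. Integrating $d\cF$ along it gives (\ref{L}).
\end{proof}

The following statement contains Theorem \ref{main1} (a).

\begin{theorem}\label{conv}
If a solution $u(t)$ of (\ref{NF}) or (\ref{MF}) accumulates at $\ou\in\cD$ as $t\to T$, then it converges to $\ou$. The rate is $O(t^{-\beta/(1-\beta)})$ if (\ref{L}) holds with $\beta<1$, and is exponential if (\ref{L}) holds with $\beta=1$.
\end{theorem}
\begin{proof}
The function $H(t)=\cF(u(t))-\cF(\ou)$ decreases to $0$. If it vanishes at some time, the solution is constant from then on. So assume $H>0$. While $u(t)$ lies in a small closed ball $B$ around $\ou$, (\ref{grad}) and (\ref{L}) give
\[
-H'\ge c|\nabla\cF|\,|u'|\ge cH^{1/(1+\beta)}|u'|,\qquad -H'\ge cH^{2/(1+\beta)} .
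\]
By the first inequality, the trajectory from time $t_0$ until it leaves $B$ has length at most $CH(t_0)^{\beta/(1+\beta)}$. If $u(t_0)$ is close enough to $\ou$, it therefore never leaves $B$. Thus $T=\infty$ and $|u(t)-\ou|\le CH(t)^{\beta/(1+\beta)}$ for $t\ge t_0$. Integrating the second inequality gives the rates.
\end{proof}

\begin{lemma}\label{crit}
The function $\cF$ has finitely many critical values. Hence a solution does not converge if $\cF(u(0))$ is sufficiently negative.
\end{lemma}
\begin{proof}
The critical set is definable in $\R_{\rm an,exp}$. By (O1) it is a finite union of connected $C^1$ submanifolds, and $\cF$ is constant on each of them.
\end{proof}

\subsection{Global convergence of the modified combinatorial $\alpha$-Ricci flow}

Consider the following limits in $[-\infty,+\infty]$:
\[
\rho^\pm(A)=\lim_{t\to\pm\infty}\oR(A)e^{\alpha t},\qquad m_i=\lim_{f_i\to+\infty}\oR_ie^{\alpha u_i}.
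\]
The next lemma uses the barrier argument of \cite{CL,XZ}.

\begin{lemma}\label{barrier}
In the hyperbolic case, if $m_i<2\pi$, then $f_i$ is bounded above along each solution of (\ref{MF}). If $m_i>2\pi$, then (\ref{MF}) is not globally convergent.
\end{lemma}
\begin{proof}
We have $e^{\alpha u_i}u_i'=\oR_ie^{\alpha u_i}-\tK_i$. If $m_i<2\pi$, Lemma \ref{top} shows that this is negative whenever $f_i$ exceeds a fixed constant. If $m_i>2\pi$, it is positive on a region $\{f_i\ge C\}$, since $\tK_i\le2\pi$. That region is forward invariant and contains no stationary point.
\end{proof}

Writing out the limits in the next theorem for each sign of $\alpha$ gives Theorem \ref{main1} (c).

\begin{theorem}\label{modified}
The flow (\ref{MF}) is globally convergent if, for all nonempty $A\subseteq V$ and all $i\in V$,
\[
\rho^-(A)>b(A)\qquad\text{and}\qquad
\begin{cases}\rho^+(A)<a(A)&\text{(Euclidean)},\\ m_i<2\pi&\text{(hyperbolic)}.\end{cases}
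\]
It is globally convergent only if the corresponding weak inequalities hold. In the Euclidean case with $\alpha=0$, it is globally convergent if $\oR(V)=2\pi\chi$ and $\oR(A)>b(A)$ for all $\emptyset\ne A\subsetneq V$.
\end{theorem}
\begin{proof}
Assume the strict inequalities. In the hyperbolic case, Lemma \ref{barrier} confines each solution to a set $\{u\le U\}$ with $U\in\cD$, so Lemma \ref{energy} applies in both geometries. The integrands in (\ref{asym}) are bounded for bounded $t$. For large $|t|$ they are at least $c>0$ if the set $A_t$ or $B_t$ in question is nonempty, and they vanish otherwise. Thus $\cF(u)\ge c|u|-C$ along the solution. The solution stays in a compact subset of $\cD$, and it converges by Theorem \ref{conv}.

In the last assertion, $\sum_iu_i$ is conserved and (\ref{asym}) reads
\[
\cF(u)=\int_{\min u}^{\max u}\big(\oR(A_t)-b(A_t)\big)dt+O(1).
\]
So the solution is again bounded and converges.

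Conversely, if $\rho^-(A)<b(A)$, then $\cF(-\one-s\one_A)\to-\infty$ as $s\to\infty$ by Lemma \ref{energy}. If $\rho^+(A)>a(A)$ in the Euclidean case, then $\cF(s\one_A)\to-\infty$. In both situations Lemma \ref{crit} gives a nonconvergent solution. The case $m_i>2\pi$ is covered by Lemma \ref{barrier}.
\end{proof}

\subsection{Global convergence of the normalized combinatorial $\alpha$-Ricci flow}

For $\alpha=0$, Theorem \ref{main1} (b) follows from Theorem \ref{modified} with $\oR=2\pi\chi/N$. Let $\alpha\ne0$. Adding a constant to $u$ only rescales time in (\ref{NF}). We may therefore work on the invariant hypersurface $\Pi=\{\sum_ip_i=1\}$, where $p_i=e^{\alpha u_i}$. On $\Pi$ the flow gives
\begin{equation}\label{pA}
p(A)'=\alpha\big(2\pi\chi\,p(A)-\tK(A)\big).
\end{equation}
Call a nonempty proper set $A$ \emph{repelling} if, for every $c>0$, there is $\delta\in(0,c)$ such that the right-hand side of (\ref{pA}) is positive whenever $p(A)\le\delta$ and $p_j\ge c$ for all $j\notin A$. Call $A$ \emph{attracting} if the same holds with ``negative'' in place of ``positive''.

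\begin{lemma}\label{repel}
If all nonempty proper sets are repelling, then (\ref{NF}) is globally convergent. If some set $A$ is attracting and all proper sets of larger cardinality are repelling, then it is not.
\end{lemma}
\begin{proof}
Order the coordinates as $p_{(1)}\ge\dots\ge p_{(N)}$. Then $p_{(1)}\ge c_1:=1/N$. Suppose that $p_{(k)}\ge c_k$ along a solution and that all sets with $N-k$ elements are repelling. Choose $\delta_k<c_k$ that works for all these sets with $c=c_k$.

Let $q=p_{(k+1)}+\dots+p_{(N)}$. At times when $q\le\delta_k$, the set of the $N-k$ smallest coordinates is locally constant, and $q'>0$. Hence $q(t)\ge\min(q(0),\delta_k)$, and
\[
p_{(k+1)}(t)\ge c_{k+1}:=\min\big(p_{(k+1)}(0),\delta_k\big)/N .
\]
If all sets are repelling, induction bounds every $p_i$ away from $0$, and Theorem \ref{conv} applies.

For the second claim let $|A|=N-k$. The same induction gives one constant $c_k>0$ such that $p_{(k)}(t)\ge c_k$ for all solutions with $p_{(k)}(0)\ge1/(2N)$. Choose $\delta<c_k$ for the attracting set $A$ and $c=c_k$. Start with $p(A)<\delta$ and $p_j\ge1/(2N)$ for $j\notin A$. As long as $p(A)\le\delta$, the $k$ largest coordinates are those outside $A$, so $p(A)'<0$. Thus $p(A)\le\delta$ for all time. At a limit point the right-hand side of (\ref{pA}) would still be negative, so the solution cannot converge.
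\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} (b)]
Let $A^*=A$ if $\alpha>0$ and $A^*=V\setminus A$ if $\alpha<0$. If $p_j\ge c$ for all $j\notin A$, then $d_{A^*}(u)\ge|\alpha|^{-1}\ln(c/p(A))$. Lemma \ref{gap} and $\tK(V)=2\pi\chi$ turn (\ref{pA}) into
\[
p(A)'=|\alpha|\big(\tau(A^*)-b(A^*)\big)+2\pi\alpha\chi\,p(A)+O\Big(\big(p(A)/c\big)^{1/(2|\alpha|)}\Big).
\]
So $A$ is repelling if $b(A^*)<\tau(A^*)$, and attracting if $b(A^*)>\tau(A^*)$. If equality holds and $|\alpha|<1/2$, the error term is $o(p(A))$. Then $A$ is repelling for $\alpha\chi>0$ and attracting for $\alpha\chi<0$.

Lemma \ref{repel} now gives the sufficiency of (\ref{strict}) for all $\alpha\neq0$. When $\chi\ne0$ and $|\alpha|<1/2$, every nonempty proper set is repelling or attracting. Applying the lemma to an attracting set of largest cardinality, if there is one, gives both equivalences.

It remains to prove that (\ref{weak}) is necessary. Let $u^s\in\Pi$ differ from $-s\one_A$ by a constant. As $s\to\infty$, we have $u^s=-s\one_A+O(1)$ if $\alpha>0$, and $u^s=s\one_{V\setminus A}+O(1)$ if $\alpha<0$. By Lemma \ref{energy},
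\[
\cE(u^s)=s\big(\tau(A)-b(A)\big)+O(1).
\]
For the target $\oR=2\pi\chi$, the difference $\cF-\cE$ is constant on $\Pi$. If $b(A)>\tau(A)$, Lemma \ref{crit} gives a nonconvergent solution.
\end{proof}

\subsection{The normalized flow on the projective plane}

\begin{proof}[Proof of Theorem \ref{main3}]
Here $\chi=1$ and $b=b_0$. By Lemma \ref{count}, $b(A)\le0$ for nonempty proper $A$, with equality exactly when $A=V\setminus\{i\}$. Theorem \ref{main1} (b) gives global convergence for $\alpha<1/2$ in both parts.

Let $\alpha\ge1/2$. Put $r_j=e^{u_j}$ and $q=p(V\setminus\{i\})$, and let $\Theta_i=2\pi-\tK_i$ be the cone angle at $i$. Then (\ref{pA}) reads
\[
q'=\alpha(2\pi q-\Theta_i).
\]

(a) In a tangential packing,
\[
\tan\frac{\theta_i}2=\sqrt{\frac{r_jr_k}{r_i(r_i+r_j+r_k)}},
\]
so $\theta_i\le(r_j+r_k)/r_i$. If $\alpha\le1$ and $q\le1/2$, then $r_i$ is the largest radius and
\[
\Theta_i\le2\sum_{j\ne i}\frac{r_j}{r_i}\le2\sum_{j\ne i}\Big(\frac{r_j}{r_i}\Big)^\alpha=\frac{2q}{1-q}\le4q .
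\]
Thus the sets $V\setminus\{i\}$ are repelling, like all the others, and Lemma \ref{repel} gives global convergence.

Now let $\alpha>1$. Let $w=u_{(2)}-u_{(N)}$ be the difference between the second largest and the smallest coordinate of $u$. On $\Pi$ the largest coordinate is bounded, so Lemma \ref{energy} gives $cw-C\le\cE\le Cw+C$. The forward invariant set $\Pi\cap\{\cE\le C\}$ contains all points of $\Pi$ with $w=0$, and hence points with $q$ arbitrarily small. On this set $w$ is bounded. So for $q\le1/2$ we have $r_j\ge cq^{1/\alpha}$ for all $j\ne i$, and $\Theta_i\ge cq^{1/\alpha}$. Hence there is $q_0>0$ with $q'<0$ on $\Pi\cap\{\cE\le C,\ q\le q_0\}$. A solution starting in this set stays in it and cannot converge.

(b) The six-vertex triangulation has a symmetry that fixes a vertex $i$ and permutes the other five cyclically. Set $\eta=1/200$ on the edges at $i$ and $\eta=1/2$ on the others. By symmetry, there are solutions along which the five numbers $r_j$, $j\ne i$, have a common value $r$.

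Let $x=r/r_i$, which is an increasing function of $q$. For $x\le1/25$, each of the five angles at $i$ satisfies $\sin(\tht_i/2)=5\sqrt x$. Therefore
\[
\Theta_i\ge50\sqrt x>10\pi x^\alpha\ge2\pi q .
\]
So $q'<0$ whenever $x\le1/25$, and a solution starting there cannot converge.
\end{proof}

\section{Exponential convergence to degenerate structures}\label{sec4}

In this section we assume (\ref{S2}) and $\alpha\oR\le0$. We use the following result of Xu \cite{X1}; see \cite{XZ}, Lemmas 2.1 and 2.6 and the discussion following them. \emph{Each $\cE_\sigma$ is concave. Where $\sigma$ is nondegenerate, its Hessian is negative definite in the hyperbolic case, and has kernel $\R(1,1,1)$ in the Euclidean case.} Consequently $\cF$ is convex.

\subsection{Degenerate triangles}

The next lemma refines the sign information on degenerate triangles in \cite{X1}.

\begin{lemma}\label{normal}
At a point where $l_{jk}=l_{ij}+l_{ik}$, the gradient of $X_i$ with respect to $(u_i,u_j,u_k)$ is a positive multiple of $(s_{jk},-s_{ik},-s_{ij})$. The sum of its entries is zero in the Euclidean case and positive in the hyperbolic case.
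\end{lemma}
\begin{proof}
The function $1+X_i$ is the product of $g=l_{ij}+l_{ik}-l_{jk}$ and a smooth positive function, so we may work with $g$. With $w_i=\varepsilon_iS_i^2$, we have in the two geometries
\[
\frac{\partial l_{ij}}{\partial u_i}=\frac{l_{ij}^2+w_i-w_j}{2l_{ij}}\qquad\text{and}\qquad \frac{\partial l_{ij}}{\partial u_i}=\frac{C_i\cosh l_{ij}-C_j}{\sinh l_{ij}} .
\]
Substituting $l_{jk}=l_{ij}+l_{ik}$ gives $\nabla g=\mu(s_{jk},-s_{ik},-s_{ij})$, where $\mu s_{ij}s_{ik}s_{jk}$ equals, respectively,
\[
\tfrac12(l_{ij}l_{ik}l_{jk}+w_il_{jk}-w_jl_{ik}-w_kl_{ij})\qquad\text{and}\qquad C_is_{jk}-C_js_{ik}-C_ks_{ij}.
\]
Suppose $\mu\le0$. Then $\partial X_i/\partial u_j\ge0$, so $h_k\le0$ by (\ref{dX}). By (\ref{S2}) this forces $\eta_{ij}^2\ge\varepsilon_i\varepsilon_j$, and then (\ref{S1}) gives $\eta_{ij}>0$. Likewise $\eta_{ik}>0$. By their definition, $l_{ij}$ and $l_{ik}$ then have positive derivatives in $u_i$. So $\mu>0$, a contradiction. The last claim holds because $\sinh(x+y)>\sinh x+\sinh y$ for $x,y>0$.
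\end{proof}

\begin{lemma}\label{lower}
We have $\tK(A)\ge b(A)$ on $\cD$ for every $A\subseteq V$. If equality holds at some point and $\emptyset\ne A\subsetneq V$, then $b(A)<\max(0,2\pi\chi)$.
\end{lemma}
\begin{proof}
In each face, the sum of the angles at the vertices in $A$, evaluated at $u-s\one_A$, is nondecreasing in $s\ge0$ by concavity. Lemma \ref{gap} gives the inequality. If equality holds at $u$, all these sums are constant in $s$.

Suppose then that a face has $i\in A$, $j,k\notin A$ and $\Phi_{jk}>0$. By the proof of Lemma \ref{gap}, its angle $\tht_i$ is constantly $\pi-\Phi_{jk}\in(0,\pi)$. So the face is nondegenerate and $\partial\theta_i/\partial u_i<0$, a contradiction. Hence $b(A)=b_0(A)$, and Lemma \ref{count} applies.
\end{proof}

\subsection{The gradient inequality with optimal exponent}

\begin{theorem}\label{PL}
At every critical point $\ou\in\cD$ of $\cF$, inequality (\ref{L}) holds with $\beta=1$.
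\end{theorem}
\begin{proof}
Write $u=\ou+v$ with $v$ small. Add an index $o$ to $V$ and put $v_o=0$. We form a finite family of smooth functions $g_e(v)$, all vanishing at $0$, as follows.
\begin{itemize}
\item For each face with $l_{jk}=l_{ij}+l_{ik}$ at $\ou$, take $1+X_i(\ou+v)$.
\item For each face that is nondegenerate at $\ou$, take $v_s-v_t$ for all ordered pairs of its vertices in the Euclidean case. In the hyperbolic case take $\pm(v_s-v_o)$ for all its vertices $s$.
\item For each vertex $s$ with $\alpha\oR_s<0$, take $\pm(v_s-v_o)$.
\end{itemize}
Let $\omega(v)=\max(0,\max_eg_e(v))$ and $H(v)=\cF(\ou+v)-\cF(\ou)$.

\medskip\noindent\textbf{Step 1.} \emph{We have $H\ge c\,\omega^2$, and $H(v)=0$ if $\omega(v)=0$.}

Up to a linear function, $\cF$ is the sum of the convex functions $-\cE_\sigma$ and $-\int_0^{u_s}\oR_se^{\alpha t}dt$. So $H$ is the sum of their first order Taylor remainders at $\ou$, each of which is nonnegative. For a vertex or a nondegenerate face, the remainder is comparable to the sum of the squares of the corresponding $g_e$. For a face that strictly violates a triangle inequality, the remainder vanishes near $\ou$.

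Consider a face with $l_{jk}=l_{ij}+l_{ik}$ at $\ou$. Let $G$ be its remainder, and let $g=1+X_i$. Where $g\le0$, the angles are $(\pi,0,0)$, so $\nabla G=0$ and $G$ takes its minimum value $0$. Where $g>0$, we have $\partial_iG=\pi-\tht_i=\arccos(1-g)\ge g$. By Lemma \ref{normal}, $\partial_ig$ lies between two positive constants near $\ou$. Integrating in $u_i$ from the set $\{g=0\}$ gives $G\ge cg^2$.

\medskip\noindent\textbf{Step 2.} \emph{For small $v$ there is $\widehat v$ with $\omega(\widehat v)=0$ and $|v-\widehat v|\le C\omega(v)$.}

Write $g_e(v)=v\cdot\int_0^1\nabla g_e(tv)\,dt$. Lemma \ref{normal} gives
\begin{equation}\label{mean}
g_e(v)=\mu_e(v)\Big(v_{i(e)}-\sum_{j\in J(e)}\lambda_{ej}(v)v_j\Big),\qquad\sum_{j\in J(e)}\lambda_{ej}(v)=1,
\end{equation}
with continuous positive functions $\mu_e$ and $\lambda_{ej}$. For a linear $g_e$, the set $J(e)$ has one element. For $g_e=1+X_i$ we have $i(e)=i$. In the Euclidean case $J(e)=\{j,k\}$, since $X_i$ is unchanged when a constant is added to $u$. In the hyperbolic case $J(e)=\{j,k,o\}$.

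Let $\ell_e(w)=w_{i(e)}-\sum_j\lambda_{ej}(0)w_j$ on $\R^{V\cup\{o\}}$. Tucker's theorem \cite{Tu}, valid for any finite family of linear forms, gives a vector $w$ and numbers $y_e\ge0$ such that
\[
\sum_ey_e\ell_e=0,\qquad \ell_e(w)\le0\ \text{ and }\ y_e-\ell_e(w)>0\ \text{ for all }e.
\]
Subtracting a constant, we may assume that $w_o=0$. Let $I=\{e:y_e>0\}$. Form a directed graph on $V\cup\{o\}$ with an arc from $i(e)$ to $j$ of weight $y_e\lambda_{ej}(0)$ for each $e\in I$ and $j\in J(e)$. The relation $\sum_ey_e\ell_e=0$ says that incoming and outgoing weights balance at every node. Hence every arc lies on a directed cycle, and every component of the graph is strongly connected.

Let $m$ be the maximum of $v$ on a component. For each arc from $i$ to $j$ in it, (\ref{mean}) gives
\[
m-v_j\le C\big(m-v_i+\omega(v)\big).
\]
Following directed paths from a node where $v=m$, we see that $v$ varies by at most $C\omega(v)$ on the component. The same argument with $\ell_e(w)\le0$ shows that $w$ is constant on components.

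Choose $v^*$ constant on components, with $v^*_o=0$ and $|v-v^*|\le C\omega(v)$. Put $\widehat v=v^*+L\omega(v)w$, where $L$ is a large fixed constant. For $e\in I$, (\ref{mean}) gives $g_e(\widehat v)=0$. For $e\notin I$ we have $\ell_e(w)<0$, so the derivative of $g_e$ along $w$ is at most $-c$ near $0$. Hence $g_e(\widehat v)\le(C-cL)\omega(v)\le0$.

\medskip\noindent\textbf{Step 3.} By Steps 1 and 2 and the convexity of $\cF$,
\[
H(v)=H(v)-H(\widehat v)\le|\nabla\cF(u)|\,|v-\widehat v|\le C|\nabla\cF(u)|\sqrt{H(v)} .
\]
Thus $H(v)\le C|\nabla\cF(u)|^2$.
\end{proof}

\subsection{Longtime existence and global convergence}

The energy may have a critical point without being proper, so compactness of the trajectories needs a separate argument.

\begin{theorem}\label{compact}
If $\cF$ has a critical point $\ou\in\cD$, then every solution of (\ref{MF}) stays in a compact subset of $\cD$. If moreover the geometry is Euclidean and $\alpha\neq0$, then (\ref{strict}) holds.
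\end{theorem}
\begin{proof}
We use two standard tools for convex gradient flows; compare \cite{ABB,Br}. The first is the Bregman divergence
\[
W(u)=\sum_i\int_{\ou_i}^{u_i}(s-\ou_i)e^{\alpha s}\,ds .
\]
Along a solution, $W'=-(u-\ou)\cdot\nabla\cF(u)\le0$. So $u(t)$ is bounded above if $\alpha\ge0$, and bounded below if $\alpha\le0$.

The second is the following inequality. If a convex $C^1$ function $G$ has zero gradient on the closed ball of radius $\delta$ about $z$, then
\begin{equation}\label{ball}
\nabla G(u)\cdot(u-z)\ge\delta|\nabla G(u)| .
\end{equation}
This is the monotonicity of $\nabla G$ between the points $u$ and $z+\delta\nabla G(u)/|\nabla G(u)|$.

\medskip\noindent\textbf{Case $\alpha<0$.} Here $\oR\ge0$ and $u(t)$ is bounded below. In the hyperbolic case, $m_i=0$ if $\varepsilon_i=0$, and $m_i=\tK_i(\ou)e^{-\alpha\ou_i}<2\pi$ if $\varepsilon_i=1$. Lemma \ref{barrier} gives compactness.

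In the Euclidean case, $\tK(\ou)\ge0$ gives $\chi\ge0$ and $b(A)\le\tK(A)\le2\pi\chi$ at $\ou$. By the equality case of Lemma \ref{lower}, (\ref{strict}) holds. If $\chi>0$, then $a(B)>0$ for all nonempty $B$, and (\ref{asym}) bounds $u(t)$ above. If $\chi=0$, then $\oR=0$, the flow is (\ref{NF}), and Theorem \ref{main1} (b) applies.

\medskip\noindent\textbf{Case $\alpha>0$.} Here $\oR\le0$. The solution stays in a set $\{u\le U\}$ with $U\in\cD$, by the bound on $W$ in the Euclidean case and by Lemma \ref{barrier} in the hyperbolic case. Since $\tK(\ou)\le0$, Lemma \ref{lower} gives $\chi\le0$ and (\ref{strict}). Along the solution,
\[
\cF=-\int_{-\infty}^0b(A_s)\,ds+O(1).
\]
If $\chi<0$, then $b(V)<0$ as well, and $u(t)$ is bounded below. If $\chi=0$, then $\oR=0$, and the same conclusion follows once $Z=\sum_ie^{\alpha u_i}$ is bounded away from $0$. In the Euclidean case $Z$ is constant.

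In the hyperbolic case with $\chi=0$, the total area is $\tK(V)$, so every face is degenerate at $\ou$. By Lemma \ref{normal}, moving in the direction $-\one$ makes a degenerate face strictly degenerate, with the same flat vertex. Put $z=\ou-\one$. Then there is $\delta>0$ such that $\tK=0$ on the ball of radius $\delta$ about $z+m\one$, for every $m\le0$.

We have $Z'=-\alpha\tK(V)\le0$. Suppose $Z\to0$. Put $p_i=e^{\alpha u_i}/Z$ and $m(t)=\sum_ip_i(u_i-z_i)$, which is eventually negative. The function
\[
Q=m-\alpha^{-1}\ln Z=\sum_ip_i(\alpha^{-1}\ln p_i-z_i)
\]
is bounded. Differentiating $Zm$ and applying (\ref{ball}) to $\cE$ gives, for late times,
\[
Q'=-\frac\alpha Z\,\tK\cdot(u-z-m\one)\le-\frac{\alpha\delta}Z|\tK|\le\frac\delta{\sqrt N}(\ln Z)' .
\]
So $\ln Z$ is bounded below, a contradiction.

\medskip\noindent\textbf{Case $\alpha=0$.} Now $u(t)$ is bounded in $\R^V$. It remains to bound $f_i$ above in the hyperbolic case when $\varepsilon_i=1$. We have $\oR=\tK(\ou)\le2\pi$, and Lemma \ref{barrier} handles all vertices outside $Y=\{i:\oR_i=2\pi\}$.

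Each face meeting $Y$ is degenerate at $\ou$, with flat vertex outside $Y$. By Lemma \ref{normal}, these faces are strictly degenerate at $z=\ou+s\one_Y$ for small $s>0$. All angles are the same at $z$ and at $\ou$. Apply (\ref{ball}) to $\tht^\sigma(z)\cdot u-\cE_\sigma$ for the faces meeting $Y$, and use concavity for the other faces. This gives
\[
\frac12\frac d{dt}|u-z|^2=\sum_\sigma\big(\tht^\sigma(u)-\tht^\sigma(z)\big)\cdot(u-z)\le-\delta\sum_{\sigma\cap Y\ne\emptyset}\big|\tht^\sigma(u)-\tht^\sigma(z)\big| .
\]
Hence the last sum, which we call $\psi(t)$, is integrable on $[0,T)$.

Let $i\in Y$ with $\varepsilon_i=1$, and let $\{ijk\}$ be a face whose flat vertex at $z$ is $j$. Then $S_j$ is bounded along the solution. When $f_i$ is large, Lemma \ref{top}, the sine law and (\ref{cosh}) give
\[
\tht_i\le2\sin\tht_i=2\,\frac{s_{jk}}{s_{ik}}\sin\tht_j\le\frac C{S_i}(\pi-\tht_j)\le\frac{C\psi}{S_i}.
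\]
We have $df_i/du_i=\sqrt{1+S_i^2}$, and $u_i'$ is the sum of the angles at $i$. So $f_i'\le C\psi$ whenever $f_i$ is large, and $f_i$ is bounded above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Clearly (iii) implies (ii), and (ii) implies (i). For (\ref{MF}), Theorems \ref{compact}, \ref{PL} and \ref{conv} show that (i) implies (iii).

For (\ref{NF}), add a constant to the stationary point $\ou$ so that $\sum_ie^{\alpha\ou_i}=\sum_ie^{\alpha u_i(0)}$. Then $\ou$ is a critical point of $\cF$ for the constant target attached to the solution, and this target satisfies $\alpha\oR\le0$. So (i) implies (iii) again. If $\alpha\ne0$, then (i) implies (\ref{strict}) by Theorem \ref{compact}, and (\ref{strict}) implies (ii) by Theorem \ref{main1} (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
All $\eta_{ij}$ are positive, so (\ref{S2}) holds. Also $\Phi\equiv0$, so $b=b_0$. In (a), Lemma \ref{count} gives (\ref{strict}), and Theorem \ref{main2} applies. In (b), the same lemma and $b(V)=2\pi\chi$ give $b(A)<0$ for all nonempty $A$, and Theorem \ref{main1} (c) applies.
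\end{proof}

\section{Open problems}\label{sec5}

\subsection{The remaining cases of equality}

Assume (\ref{S2}) and $\alpha\ne0$. Theorem \ref{main2} decides the global convergence of (\ref{NF}) when $\alpha\chi\le0$. When $\alpha\chi>0$, Theorem \ref{main1} (b) rules it out on most surfaces.

On the sphere, $b(V\setminus\{i\})=2\pi$, so global convergence fails for every $\alpha>0$, every triangulation and all weights. For the tetrahedron with $\alpha=2$, compare the examples of Ge-Xu \cite{GX1,GX2}.

If $\chi\le-4$, some vertex $i$ has degree less than $2-2\chi$. Otherwise $N\ge3-2\chi$, and the average degree $6-6\chi/N$ would be less than $9<2-2\chi$. For this vertex $b(\{i\})>2\pi\chi$, so global convergence fails for every $\alpha<0$.

The only undecided cases are therefore $\chi=1$ with $\alpha\ge1/2$, and $-3\le\chi\le-1$ with $\alpha\le-1/2$, when (\ref{weak}) holds and (\ref{strict}) does not.

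\begin{question}
Which data, in addition to $b$, decide global convergence in these cases?
\end{question}

The same question remains for the cases of equality in Theorems \ref{main1} and \ref{modified} that are covered neither by Theorem \ref{main2} nor by the last assertion of Theorem \ref{main1} (b).

\subsection{Nondegeneracy of the limit}

The inequalities in Theorem \ref{main1} produce a generalized discrete conformal structure. It is a polyhedral metric when the weights allow no degenerate triangle, as for tangential circle packings and circle patterns with nonobtuse angles. In general the inequalities do not detect degenerate faces.

\begin{question}
Which conditions on $\eta$, $\alpha$ and $\oR$ ensure that the limit of the flow has no degenerate face?
\end{question}

\end{document}
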